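# A short proof of the Marcinkiewicz multiplier theorem for expansions with an addition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Xu proved a Marcinkiewicz multiplier theorem for orthogonal polynomial expansions that admit an addition formula, assuming a doubling metric and a pointwise bound for the maximal Cesàro operator. We give a short proof that needs only the addition formula and reaches the optimal number of differences. One application of the Cauchy–Schwarz inequality and Parseval's identity replaces all the Cesàro machinery. As an application, we determine exactly how many differences are needed on conic domains.

## 1. Introduction

Let $\sigma$ be a probability measure on a compact subset $\Omega$ of Euclidean space. Let $H_n\subset L^2(\sigma)$ be the space of orthogonal polynomials of degree $n$. Write $P_n$ for the orthogonal projection onto $H_n$, and $P_n(x,y)$ for its kernel.

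Fix $\alpha\ge\beta\ge-\frac12$ and put $\lambda=\alpha+\frac12$. Let $\nu$ be the probability measure on $[-1,1]$ proportional to $(1-s)^\alpha(1+s)^\beta\,ds$. Let $p_n$ be its orthonormal Jacobi polynomials, and put $Z_n=p_n(1)p_n$. An *addition formula* is an identity

$$P_n(x,y)=\int Z_n(\xi(x,y,u))\,d\tau(u),\qquad n\ge0, \tag{A}$$

where $\tau$ is a probability measure and $\xi$ is measurable with values in $[-1,1]$.

For a sequence $m=(m_n)_{n\ge0}$ and an integer $k\ge1$, put $T_m=\sum m_nP_n$, $\Delta m_n=m_n-m_{n+1}$, and

$$\|m\|_{(k)}=\sup_n|m_n|+\sup_{j\ge0}\,2^{j(k-1)}\sum_{2^j<n\le2^{j+1}}|\Delta^km_n|.$$

**Theorem 1.** *Assume (A), and let $k\ge\lambda+1$ be an integer. Then*

$$\|T_mf\|_p\le C\,\|m\|_{(k)}\|f\|_p\qquad\text{for all }1<p<\infty, \tag{M}$$

*where $C$ depends only on $p,k,\alpha,\beta$.*

### Previous results

The theorem for the sphere is due to Bonami and Clerc [2]. Dai and Xu [5] extended their method to reflection-invariant weights on the sphere, and to the ball and simplex, with $k\ge\lambda+1$; see also [6, Chapter 3]. Dai, Wang and Ye [4] improved the sufficient condition for product weights.

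The general theorem is due to Xu [17, Theorem 2.11]. It assumes in addition that $\sigma$ is doubling for some metric. It also assumes that every maximal Cesàro operator of order greater than $\lambda$ is dominated by the Hardy–Littlewood maximal function ("Assertion 1"). The proof follows [2]. It uses three square functions, identities relating Abel and Cesàro means, and the Fefferman–Stein inequality. Assertion 1 must then be verified on each domain.

On particular domains one can instead combine Gaussian heat kernel bounds (for cones, see [10]) with a general spectral multiplier theorem such as [9]. Kriegler [12] works from complex-time Poisson bounds on spaces with regular volume growth. Both routes need a metric and singular integral theory.

### What is new

Theorem 1 removes both of Xu's additional hypotheses. Its proof, in Sections 2 and 3, uses no Cesàro means and no geometry of $\Omega$. The main new step is Lemma 3. The outside inputs are:

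- two classical facts about Jacobi polynomials;
- Stein's $g$-function and maximal inequalities, valid for every symmetric diffusion semigroup (the first is also the starting point in [5, 17]);
- Riesz–Thorin interpolation;
- M. Riesz's inequality for Fourier partial sums, only when $k=1$.

Some of the ideas are borrowed. Semigroup maximal functions are used for this problem in [5]. Writing a multiplier as an integral of the complex-time semigroup is standard; see [12]. Lemma 3 is in the spirit of the Plancherel estimates of [9]. The summation by interpolation follows [8], and the case $k=1$ is a transference argument in the manner of [3].

Section 4 applies Theorem 1 to the domains studied in [17].

**Theorem 2.** *Let $\gamma\ge-\frac12$ and $\mu\ge0$, and let $k$ be a positive integer.*

*(a) On the conic surface $\{(x,t)\in\mathbb R^d\times[0,1]:|x|=t\}$, $d\ge2$, with weight $t^{-1}(1-t)^\gamma$, inequality (M) holds if and only if*

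$$k\ge\max\{d-\tfrac12,\ \tfrac d2+\gamma+1\}.$$

*(b) On the cone $\{(x,t)\in\mathbb R^d\times[0,1]:|x|\le t\}$, $d\ge1$, with weight $(t^2-|x|^2)^{\mu-1/2}(1-t)^\gamma$, inequality (M) holds if and only if*

$$k\ge\max\{d+2\mu+\tfrac12,\ \tfrac{d+3}2+\gamma+\mu\}.$$

### A necessary correction to the printed range

In [17, Theorem 2.11] the condition is printed as $k\ge\lfloor\lambda+1\rfloor$. For integer $\lambda$ this is our condition. Otherwise the floor must be a ceiling, as it is in [5], because **the statement with the floor is false**.

To see this, take the conic surface with $d=2$ and any noninteger $\gamma\ge-\frac12$. All the hypotheses, including Assertion 1, are verified in [17, Section 3] with $\lambda=\gamma+1$. By Theorem 2(a), inequality (M) fails for $k=\lfloor\lambda+1\rfloor$.

The conic ranges printed in [17], $k\ge\lfloor d+\gamma\rfloor$ and $k\ge\lfloor d+\gamma+2\mu\rfloor$, likewise fail for some parameters. Theorem 2 contains every case in which they are correct, and improves them when $d$ and $\gamma$ are both large.

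**Notation.** Constants in $\lesssim$ and $\asymp$ depend only on $\alpha,\beta,k$ and the Lebesgue exponents. For a sequence of functions, $\|(f_j)\|_p$ means $\|(\sum_j|f_j|^2)^{1/2}\|_p$.

## 2. The Poisson semigroup

We use the standard estimate [14, (4.1.1), (4.3.3), Theorem 7.32.1]

$$\max_{[-1,1]}|p_n|=p_n(1)\asymp(n+1)^\lambda. \tag{1}$$

For $K\in C[-1,1]$ define

$$K*f(x)=\iint K(\xi(x,y,u))f(y)\,d\tau(u)\,d\sigma(y).$$

Then $Z_n*f=P_nf$. Also $K*1=\int K\,d\nu$, because this holds for each $Z_n$ and polynomials are dense in $C[-1,1]$. For $\operatorname{Re}w>0$ put

$$q_w=\sum_ne^{-wn}Z_n,\qquad Q_wf=q_w*f=\sum_ne^{-wn}P_nf.$$

### The kernel

Let $0\le\theta\le\pi$. Bailey's generating function [1], with one variable equal to $1$, states that for large $\operatorname{Re}w$,

$$q_w(\cos\theta)=\frac{1-e^{-w}}{(1+e^{-w})^{\alpha+\beta+2}}\,F(z),\qquad z=\frac{1+\cos\theta}{1+\cosh w},$$

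where $F(z)={}_2F_1\big(\frac{\alpha+\beta+2}2,\frac{\alpha+\beta+3}2;\beta+1;z\big)$. For $w=t+i\phi$ we have

$$|z|=\frac{1+\cos\theta}{\cosh t+\cos\phi}.$$

Thus $|z|<1$ whenever $t>0$ and $|\phi|\le\theta$, and the formula holds there by analytic continuation.

The $n$th Taylor coefficient of $F$ is positive, and is $\asymp(n+1)^\lambda$ by Stirling's formula. Hence $|F(z)|\le F(|z|)\asymp(1-|z|)^{-\lambda-1}$. In particular $q_t>0$ for all $t>0$, and

$$q_\rho(\cos\theta)\asymp\frac{\rho}{(\rho+\theta)^{2\lambda+2}}\qquad(0<\rho\le\pi). \tag{2}$$

Moreover,

$$|q_{t+i\phi}(\cos\theta)|\lesssim q_\rho(\cos\theta)\qquad(0<t\le\rho,\quad|\phi|\le\rho\le\theta/2). \tag{3}$$

Indeed, in this range $|1-e^{-w}|\le2\rho$, $|1+e^{-w}|\ge1$, and $1-|z|\ge\frac12(\cos\frac\theta2-\cos\theta)\gtrsim\theta^2$.

### The key estimate

**Lemma 3.** *If $0<t\le\rho\le\pi$ and $b\in L^2[-\rho,\rho]$, then pointwise*

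$$\Big|\int_{-\rho}^\rho b(\phi)\,Q_{t+i\phi}f\,d\phi\Big|^2\lesssim\rho\,(\rho/t)^{2\lambda}\,\|b\|_2^2\;Q_\rho(|f|^2).$$

*Proof.* The integral is $K*f$, where

$$K=\int b(\phi)\,q_{t+i\phi}\,d\phi=\sum_n\hat b(n)e^{-tn}Z_n,\qquad\hat b(n)=\int b(\phi)e^{-in\phi}\,d\phi.$$

By Cauchy–Schwarz,

$$|K*f|^2\le\Big(\frac{|K|^2}{q_\rho}*1\Big)\big(q_\rho*|f|^2\big)=\Big(\int\frac{|K|^2}{q_\rho}\,d\nu\Big)\,Q_\rho(|f|^2).$$

Write the variable in the last integral as $\cos\theta$, and split the integral at $\theta=2\rho$.

Where $\theta>2\rho$, (3) gives $|K|\lesssim\|b\|_1q_\rho$. Since $\int q_\rho\,d\nu=1$, this part is $\lesssim\|b\|_1^2\le2\rho\|b\|_2^2$.

Where $\theta\le2\rho$, (2) gives $1/q_\rho\lesssim\rho^{2\lambda+1}$. By Parseval's identity, (1) and Bessel's inequality,

$$\int|K|^2\,d\nu=\sum_n|\hat b(n)|^2e^{-2tn}p_n(1)^2\lesssim t^{-2\lambda}\|b\|_2^2.$$

So this part is $\lesssim\rho(\rho/t)^{2\lambda}\|b\|_2^2$. ∎

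### Stein's inequalities

The operators $Q_t$, $t>0$, form a strongly continuous semigroup on $L^2$. They are self-adjoint, preserve positivity and fix $1$, so they contract every $L^p$. For every such semigroup and $1<p<\infty$, Stein [13, pp. 73 and 111] proved

$$\Big\|\sup_{t>0}|Q_tf|\Big\|_p+\Big\|\Big(\int_0^\infty t\,|\partial_tQ_tf|^2\,dt\Big)^{1/2}\Big\|_p\le C_p\|f\|_p.$$

Put

$$t_j=\pi2^{-j},\qquad D_j=Q_{t_j}-Q_{2t_j}\qquad(j\ge0).$$

By Cauchy–Schwarz, $|D_jf|^2\le\int_{t_j}^{2t_j}t|\partial_tQ_tf|^2\,dt$. This gives the first of the inequalities

$$\|(D_jf)\|_p\lesssim\|f\|_p,\qquad\Big\|\sum_jD_jg_j\Big\|_p\lesssim\|(g_j)\|_p, \tag{4}$$

and the second is its dual. For $h_j\ge0$ and arbitrary $\rho_j>0$, the maximal inequality gives

$$\Big\|\sum_jQ_{\rho_j}h_j\Big\|_p\lesssim\Big\|\sum_jh_j\Big\|_p, \tag{5}$$

because $\int g\sum_jQ_{\rho_j}h_j\,d\sigma\le\int(\sup_tQ_tg)\sum_jh_j\,d\sigma$ for $0\le g\in L^{p'}$.

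## 3. Proof of Theorem 1

Assume $\|m\|_{(k)}\le1$. By duality and density, we may take $p\ge2$ and $f$ a polynomial.

### Dyadic decomposition

Fix a smooth $\eta$ equal to $1$ on $[0,\pi]$ and to $0$ on $[2\pi,\infty)$. Put $\chi(s)=\eta(s)-\eta(2s)$, so that $\sum_{j\ge0}\chi(t_jn)=1$ for $n\ge1$. Define

$$\psi(s)=\frac{e^s\chi(s)}{(e^{-s}-e^{-2s})^2},\qquad c_j(n)=m_n\psi(t_jn),\qquad M_j=\sum_nc_j(n)e^{-t_jn}P_n,$$

with $c_j(n)=0$ for $n\le0$. Here $\psi\in C_c^\infty(0,\infty)$, and $c_j$ is supported in $2^{j-1}<n<2^{j+1}$. The operator $D_jM_jD_j$ multiplies $H_n$ by $m_n\chi(t_jn)$. Hence, for large $J$,

$$T_mf=m_0P_0f+Tf,\qquad T=\sum_{j=0}^JD_jM_jD_j.$$

It suffices to bound $T$ on $L^p$ uniformly in $J$.

The hypothesis on $m$ enters only through the bounds

$$|c_j(n)|\lesssim1,\qquad\sum_{n\in\mathbb Z}|\Delta^kc_j(n)|\lesssim t_j^{k-1}. \tag{6}$$

The first is clear. For the second, we first check that

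$$\sum_{2^j<n\le2^{j+1}}|\Delta^rm_n|\lesssim t_j^{r-1}\qquad(0\le r\le k).$$

This is given for $r=0$ and $r=k$. If it holds for some $r\ge2$, then $\Delta^{r-1}m_n$ converges, and the limit is $0$ because $\Delta^{r-2}m$ is bounded. So $|\Delta^{r-1}m_n|\le\sum_{l\ge n}|\Delta^rm_l|\lesssim n^{1-r}$, which gives the case $r-1$.

Since $|\Delta^{k-r}[\psi(t_j\,\cdot)]|\lesssim t_j^{k-r}$, Leibniz's rule now yields (6) when $2^{j-2}\ge k$. For the finitely many remaining $j$, the second bound in (6) follows from the first.

### The case $k\ge2$

By Fourier inversion,

$$M_j=\int_{-\pi}^\pi a_j(\phi)\,Q_{t_j+i\phi}\,d\phi,\qquad a_j(\phi)=\frac1{2\pi}\sum_nc_j(n)e^{in\phi}.$$

Multiplying $a_j$ by $(1-e^{-i\phi})^k$ replaces $c_j$ by $\Delta^kc_j$. So (6) gives

$$|a_j(\phi)|\lesssim\min\{t_j^{-1},\ t_j^{k-1}|\phi|^{-k}\}.$$

Split $M_j=\sum_{l=0}^jM_{j,l}$ by restricting the integral to $|\phi|\le t_j$ for $l=0$, and to $2^{l-1}t_j<|\phi|\le2^lt_j$ for $l\ge1$. With $\rho=2^lt_j$, we have $|a_j|\lesssim2^{-l(k-1)}/\rho$ on the $l$th piece.

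Each $Q_w$ contracts $L^2$, and $k\ge2$, so

$$\|M_{j,l}g\|_2\lesssim2^{-l(k-1)}\|g\|_2\le2^{-l}\|g\|_2. \tag{7}$$

By Lemma 3 and $k\ge\lambda+1$,

$$|M_{j,l}g|^2\lesssim2^{2l(\lambda+1-k)}Q_{2^lt_j}(|g|^2)\le Q_{2^lt_j}(|g|^2). \tag{8}$$

Write $T=\sum_lT^{(l)}$, where $T^{(l)}=\sum_{j=l}^JD_jM_{j,l}D_j$. By (4) and (7), $\|T^{(l)}\|_{2\to2}\lesssim2^{-l}$. By (4), (8) and (5),

$$\|T^{(l)}g\|_{2p}^2\lesssim\Big\|\sum_jQ_{2^lt_j}(|D_jg|^2)\Big\|_p\lesssim\Big\|\sum_j|D_jg|^2\Big\|_p\lesssim\|g\|_{2p}^2.$$

Riesz–Thorin interpolation between $L^2$ and $L^{2p}$ gives $\|T^{(l)}\|_{p\to p}\lesssim2^{-l/(p-1)}$. Summing over $l$ proves the theorem for $k\ge2$.

### The case $k=1$

This case occurs only for $\alpha=\beta=-\frac12$, where $Z_n(\cos\theta)=2\cos n\theta$ for $n\ge1$. Define $C_\phi=\sum\cos(n\phi)P_n$ on polynomials. Then $C_\phi Q_tg=K*g$ with

$$K(\cos\theta)=\tfrac12\big[q_t(\cos(\theta+\phi))+q_t(\cos(\theta-\phi))\big]\ge0.$$

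So $C_\phi Q_t$ is self-adjoint, preserves positivity and fixes $1$. It therefore contracts $L^p(\ell^2)$. Letting $t\to0$ shows the same for $C_\phi$.

A polynomial $g$ of mean zero satisfies $g=\frac1\pi\int_{-\pi}^\pi C_\phi^2g\,d\phi$. Hence, for finitely many such polynomials,

$$\|(g_j)\|_p^p\asymp\int_{-\pi}^\pi\|(C_\phi g_j)\|_p^p\,d\phi. \tag{9}$$

Let $S_n=P_0+\dots+P_n$. We claim that, for these $g_j$ and arbitrary $n_j$,

$$\|(S_{n_j}g_j)\|_p\lesssim\|(g_j)\|_p. \tag{10}$$

For ordinary Fourier partial sums on the circle, this is the classical $\ell^2$-valued form of M. Riesz's inequality [18, Chapter XV, §2]. The $n$th Fourier partial sum of $\phi\mapsto C_\phi g(x)$ is $C_\phi S_ng(x)$. Applying the classical inequality for each $x$, integrating in $x$ and using (9) proves (10).

By (6), the sequences $c_j(n)e^{-t_jn}$ have uniformly bounded variation. So $M_j$ is a finite sum $\sum_nb_{j,n}S_n$ with $\sum_n|b_{j,n}|\lesssim1$, and

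$$|M_jg_j|^2\lesssim\sum_n\big|S_n(|b_{j,n}|^{1/2}g_j)\big|^2.$$

Thus (10) gives $\|(M_jg_j)\|_p\lesssim\|(g_j)\|_p$. Taking $g_j=D_jf$ and using (4) completes the proof of Theorem 1. ∎

## 4. Conic domains: proof of Theorem 2

For $a>0$, let $\Pi_a$ be the probability measure on $[-1,1]$ proportional to $(1-v^2)^{a-1}dv$. Let $\Pi_0=\frac12(\delta_{-1}+\delta_1)$. Define parameters as follows.

| | $\Lambda$ | $\kappa_1$ | $\kappa_2$ |
|---|---|---|---|
| conic surface | $d+\gamma-1$ | $\frac{d-2}2$ | $\gamma+\frac12$ |
| cone | $d+\gamma+2\mu$ | $\mu+\frac{d-1}2$ | $\gamma+\frac12$ |

Let $G_n=\frac{2n+\Lambda}\Lambda C_{2n}^\Lambda$, where $C_{2n}^\Lambda$ is the Gegenbauer polynomial. The closed formulas of [16, Sections 4 and 8] state that

$$P_n((x,t),(y,s))=\mathbb E\,G_n(AV_1+BV_2), \tag{11}$$

where $A,B\ge0$ are given by

$$A^2=\tfrac12\Big(ts+\langle x,y\rangle+U\sqrt{t^2-|x|^2}\sqrt{s^2-|y|^2}\Big),\qquad B^2=(1-t)(1-s).$$

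Here $V_1,V_2,U$ are independent, with laws $\Pi_{\kappa_1},\Pi_{\kappa_2},\Pi_\mu$. On the surface the term containing $U$ vanishes. Since $A\le\sqrt{ts}$, we have $A+B\le1$.

In [17], formula (11) is read as (A) with parameters $(\Lambda-\frac12,-\frac12)$. We show that (A) also holds with

$$\alpha=\Lambda-\kappa-\tfrac12,\qquad\beta=\kappa-\tfrac12,\qquad\kappa=\min(\kappa_1,\kappa_2).$$

These satisfy $\alpha\ge\beta\ge-\frac12$, because $\Lambda\ge\kappa_1+\kappa_2$. With this choice, the conditions in Theorem 2 both read $k\ge\lambda+1$.

We use the following special case of the Dijksma–Koornwinder formula [7]. If $V$ has law $\Pi_\kappa$, then

$$\mathbb E\,G_n(cV)=Z_n(2c^2-1),\qquad0\le c\le1. \tag{12}$$

### Sufficiency

The characteristic function $j_a$ of $\Pi_a$ is the normalized Bessel function of order $a-\frac12$. Sonine's integral and Gegenbauer's product formula [15, §§12.11 and 11.41] state that

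$$j_{\kappa_i}(z)=\mathbb E\,j_\kappa(R_iz),\qquad j_\kappa(az)\,j_\kappa(bz)=\mathbb E\,j_\kappa\big(z\sqrt{a^2+b^2+2abW}\big).$$

Here $W$ has law $\Pi_\kappa$. The variable $R_i$ equals $1$ if $\kappa_i=\kappa$, and otherwise has density proportional to $r^{2\kappa}(1-r^2)^{\kappa_i-\kappa-1}$ on $[0,1]$.

Take $U,V,W,R_1,R_2$ independent. Conditionally on $U$, these formulas show that $AV_1+BV_2$ has the same characteristic function, and so the same law, as $YV$, where

$$Y=\sqrt{A^2R_1^2+B^2R_2^2+2ABR_1R_2W}\le A+B\le1.$$

By (11) and (12), the kernel of $P_n$ is $\mathbb E\,Z_n(2Y^2-1)$. This is (A), and Theorem 1 applies.

### Necessity

If $\kappa=\kappa_2$, take $(x,t)=(0,0)$ in (11), so that $A=0$, and put $L(y,s)=1-2s$. Otherwise take $(x,t)=(e_1,1)$, so that $B=0$, and put $L(y,s)=s+y_1-1$.

In both cases (12) gives $P_n((x,t),\cdot)=Z_n\circ L$. Hence $p_n\circ L\in H_n$ for all $n$. In particular $\int p_n\circ L\,d\sigma=0$ for $n\ge1$, so $L$ has distribution $\nu$.

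For a polynomial $g$ in one variable, it follows that $P_n(g\circ L)=\big(\int gp_n\,d\nu\big)\,p_n\circ L$. Therefore

$$\|P_n\|_{p\to p}\ge\|p_n\|_{L^p(\nu)}\|p_n\|_{L^{p'}(\nu)}\ge\|p_n\|_{L^p(\nu)}\|p_n\|_{L^1(\nu)}.$$

Darboux's formula [14, Theorem 8.21.8] gives $p_n(\cos\theta)=h(\theta)\cos(n\theta+\omega(\theta))+o(1)$ uniformly on $[\frac\pi3,\frac{2\pi}3]$, with $h$ positive and continuous and $\omega$ affine. Thus $\|p_n\|_{L^1(\nu)}\gtrsim1$.

By (1) and Markov's inequality, $|p_n'|\le n^2p_n(1)$. So $p_n\ge p_n(1)/2$ on $[1-\frac1{2n^2},1]$, an interval of $\nu$-measure $\asymp n^{-2\lambda-1}$. Consequently

$$\|P_n\|_{p\to p}\gtrsim n^{\lambda-(2\lambda+1)/p}.$$

On the other hand, $P_n=T_m$ for the indicator $m$ of $\{n\}$, and $\|m\|_{(k)}\lesssim n^{k-1}$. So (M) forces $k-1\ge\lambda-(2\lambda+1)/p$ for every finite $p>1$. Hence $k\ge\lambda+1$. ∎

**Remark.** The space $([-1,1],\nu)$ satisfies (A) by the Jacobi product formula [11] and its limiting cases. The necessity argument applies to it with $L$ the identity. So the range of $k$ in Theorem 1 is optimal for every pair $\alpha\ge\beta\ge-\frac12$.
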